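\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lp}[1]{\mathbf{L}^{#1}}
\newcommand{\Lloc}{\mathbf{L}^1_{\mathrm{loc}}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\iw}{\mathrm{i}_w}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fb}{\bar f}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title[Exact regularity conditions for non--local constraints]{Crowd dynamics with non--local constraints: exact regularity conditions on the efficiency of the exit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
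We study a scalar conservation law whose flux at an exit is bounded by a non--increasing function $p$ of the averaged upstream density. For Lipschitz $p$, Andreianov, Donadello and Rosini proved existence, uniqueness and a total variation bound. We find the condition on $p$ under which each of these conclusions holds for all fluxes, weights and data. The total variation stays finite if and only if $p$ is locally H\"older continuous with exponent $1/2$. Uniqueness is equivalent to an Osgood condition along curves of finite length. For right--continuous $p$, existence is equivalent to continuity. With no regularity of $p$, existence is recovered if its jumps are filled in or if there is no congestion beyond the exit.
\end{abstract}

\maketitle

\section{Introduction}

Point constraints on the flux of a conservation law go back to Colombo and Goatin, Ref.~\cite{CG}, and describe doors, toll gates and traffic lights. In a crowd, the capacity of a door drops when pedestrians press against it. To reproduce this effect, Andreianov, Donadello and Rosini proposed in Ref.~\cite{ADR} the model
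\begin{subequations}\label{eq:P}
\begin{align}
\partial_t\rho+\partial_xf(\rho)&=0 & (t,x)&\in\R_+\times\R,\label{eq:Pa}\\
f(\rho(t,0\pm))&\le p(\xi(t)) & t&\in\R_+,\\
\rho(0,x)&=\rho_0(x) & x&\in\R,
\end{align}
\end{subequations}
where
\[
\xi(t)=\int_{\R_-}w(x)\,\rho(t,x)\dd x .
\]
Here $\rho\in[0,R]$ is the density, $\rho(t,0\pm)$ are its strong traces at the exit, $w$ is a weight and $p$ is the efficiency of the exit. We keep the structural hypotheses of Ref.~\cite{ADR}:
\begin{itemize}
\item[\textbf{(F)}] $f\colon[0,R]\to\R_+$ is Lipschitz, $f(0)=f(R)=0$, and $f'(\rho)(\bar\rho-\rho)>0$ a.e., for some $\bar\rho\in\,]0,R[$.
\item[\textbf{(W)}] $w\colon\R_-\to\R_+$ is bounded and non--decreasing, has integral $1$, and has compact support $[-\iw,0]$.
\item[\textbf{(P0)}] $p\colon\R_+\to\,]0,f(\bar\rho)]$ is non--increasing.
\end{itemize}
Given $p$, we call the pair $(f,w)$ \emph{admissible} if these hypotheses hold for some $R>0$. We set $p(\xi)=p(0)$ for $\xi<0$, and
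\[
\fb=f(\bar\rho),\qquad M=\lip(f),\qquad m=w(0-).
\]

\begin{definition}[Refs.~\cite{ADR}, \cite{AGS}]\label{def:sol}
Let $q\in\Lp\infty(\R_+;[0,\fb])$. A function $\rho\in\mathbf C^0(\R_+;\Lloc(\R;[0,R]))$ solves the \emph{local problem} with datum $\rho_0$ and constraint $q$ if $f(\rho(t,0\pm))\le q(t)$ a.e.\ and
\begin{multline}\label{eq:entropy}
\int_{\R_+}\!\int_\R\big[|\rho-k|\,\partial_t\zeta+\sign(\rho-k)(f(\rho)-f(k))\,\partial_x\zeta\big]\dd x\dd t\\
+2\int_{\R_+}\Big[1-\frac{q(t)}{\fb}\Big]f(k)\,\zeta(t,0)\dd t+\int_\R|\rho_0-k|\,\zeta(0,x)\dd x\ge0
\end{multline}
for all $k\in[0,R]$ and $\zeta\in\mathbf C_c^\infty(\R^2;\R_+)$. It is a \emph{solution} of~\eqref{eq:P} if this holds with $q=p(\xi)$.
\end{definition}

As usual for such problems, the variation of $\rho$ is measured through
\[
\Psi(\rho)=\sign(\rho-\bar\rho)\,(\fb-f(\rho)),\qquad
\DD=\{\rho\in\Lp1(\R;[0,R]) : \Psi(\rho)\in\BV\}.
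\]
The main theorem of Ref.~\cite{ADR} assumes that $p$ is Lipschitz. It gives existence, uniqueness and stability in $\Lp\infty$. It also gives the invariance of $\DD$, and its proof bounds the growth rate of $\tv(\Psi(\rho(t)))$ by $10\,m\,\lip(p)\fb$.

Later works treat finite volume schemes, Ref.~\cite{ADRR2}, constraints that are non--local in space and time, Ref.~\cite{ADRR3}, and corridors with two exits, Ref.~\cite{AG}. The closest to ours is Ref.~\cite{ADRR1}. It raises the question of the minimal regularity of the constraint that ensures well--posedness. It also observes that existence persists for continuous $p$, and points to uniqueness as the difficulty. For piecewise constant, possibly multi--valued $p$, Refs.~\cite{ADR}, \cite{ADRR1} solve the Riemann problem and show that uniqueness may fail. They indicate a front tracking approach to the Cauchy problem, without carrying it out.

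We answer the question of minimal regularity for the model~\eqref{eq:P}. Theorem~\ref{thm:main} shows that the three conclusions of Ref.~\cite{ADR} correspond to three different conditions on $p$. Existence corresponds to continuity, and the invariance of $\DD$ to H\"older continuity with exponent $1/2$. To state the condition for uniqueness, put
\[
\Delta(z,r)=p(z-r)-p(z+r)
\]
and agree that $1/0=+\infty$.
\begin{itemize}
\item[\textbf{(O)}] For every $r_0>0$ and every function $z\colon\,]0,r_0]\to\R$ of bounded variation with $z(0+)>0$,
\[
\int_0^{r_0}\frac{\mathrm{d}r}{\Delta(z(r),r)}=+\infty .
\]
\end{itemize}
This holds whenever every point of $]0,+\infty[$ has a neighborhood on which $p$ has a modulus of continuity $\omega$ satisfying Osgood's condition $\int_0\mathrm{d}r/\omega(r)=+\infty$, Ref.~\cite{Osgood}. For exact uniqueness criteria for autonomous scalar differential equations, see Ref.~\cite{Fj}.

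The main step is the total variation bound. It has to hold for \emph{every} solution, in a regime where solutions are not unique, so it cannot be obtained by regularizing $p$. We instead measure the $n$ largest rises of a function of time, a quantity that is always finite. We show that the rises of the flux at any point upstream of the exit are controlled by those of the constraint. This is done by following individual waves in a front tracking approximation, in the spirit of Ref.~\cite{BM}. For convex or concave $f$ and no constraint, a bound on the variation in time of the flux was proved in Ref.~\cite{DMS}. Conversely, the rises of $p(\xi)$ are controlled by the square root of those of $\dot\xi$. Together the two inequalities give a bound independent of $n$.

Sec.~\ref{sec:Cauchy} contains the main theorem and the proofs of existence and uniqueness. The total variation is estimated in Sec.~\ref{sec:TV}. Sec.~\ref{sec:disc} deals with discontinuous efficiencies. The examples of Sec.~\ref{sec:ex} prove that our conditions are necessary. Two proofs are postponed to Sec.~\ref{sec:tech}, and Sec.~\ref{sec:end} lists what remains open.

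\section{The Cauchy problem with non--Lipschitz efficiency}\label{sec:Cauchy}

We first recall the theory of the local problem. We refer to Ref.~\cite{AGS}, in particular Theorem~2.2 and Propositions~2.6 and~2.10 there, and to Ref.~\cite{CGal} for the continuity in time. Estimate~\eqref{eq:stab} is in the localized form used in Ref.~\cite{ADR}.

\begin{proposition}\label{prop:local}
Assume \textbf{(F)}, $\rho_0\in\Lp\infty(\R;[0,R])$ and $q\in\Lp\infty(\R_+;[0,\fb])$.
\begin{enumerate}[(1)]
\item The local problem has a unique solution, denoted by $S[\rho_0,q]$.
\item Let $\rho\in\mathbf C^0(\R_+;\Lloc(\R;[0,R]))$, with $\rho(0)=\rho_0$, be a Kru\v zkov solution of~\eqref{eq:Pa} in $\{x<0\}$ and in $\{x>0\}$. Then it has strong traces $\rho_\pm(t)=\rho(t,0\pm)$, and $\rho=S[\rho_0,q]$ if and only if, for a.e.~$t$,
\begin{equation}\label{eq:germ}
f(\rho_-(t))=f(\rho_+(t))\le q(t),\quad\text{with equality if }\rho_-(t)>\rho_+(t).
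\end{equation}
\item If $\rho=S[\rho_0,q]$ and $\tilde\rho=S[\tilde\rho_0,\tilde q]$, then for all $t,L>0$
\begin{equation}\label{eq:stab}
\|\rho(t)-\tilde\rho(t)\|_{\Lp1(|x|\le L)}\le\|\rho_0-\tilde\rho_0\|_{\Lp1(|x|\le L+Mt)}+2\int_0^t|q-\tilde q|\dd s .
\end{equation}
\end{enumerate}
\end{proposition}

We write $\varphi(t)=f(\rho_\pm(t))$ for the flow through the exit. By~\eqref{eq:germ}, the solution does not change if, on a subset of $\{\varphi<q\}$, we replace $q$ by other values in $[\varphi,\fb]$. In particular, if $\varphi<q$ a.e.\ on a time interval, then $\rho$ solves the local problem with constraint $\fb$ there.

The \emph{potential} of $\rho=S[\rho_0,q]$ is the Lipschitz function $N$ with
\[
\partial_xN=-\rho,\qquad\partial_tN=f(\rho),\qquad N(0,0)=0 .
\]
Since $0\le f(\rho)\le M\rho$, we have for $0\le s\le t$
\begin{equation}\label{eq:mono}
N(s,x)\le N(t,x)\le N(s,x-M(t-s)).
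\end{equation}
The flux $F(t,x)=\partial_tN(t,x)\in[0,\fb]$ is defined for every $x$ and a.e.~$t$, and $F(\cdot,0)=\varphi$. Let $\mu$ be the distributional derivative of $w$ on $]-\infty,0[$. It is a positive measure of mass $m$ concentrated on $[-\iw,0[$. By Fubini's theorem, $\xi(t)=\int[N(t,x)-N(t,0)]\dd\mu(x)$. Hence $\xi$ is Lipschitz and
\begin{equation}\label{eq:xidot}
\dot\xi(t)=G(t)-m\,\varphi(t),\qquad G(t)=\int F(t,x)\dd\mu(x),\qquad|\dot\xi|\le m\fb .
\end{equation}

The next lemma is the reason why no regularity of $p$ is needed at $\xi=0$.

\begin{lemma}\label{lem:vacuum}
If $\xi(t_0)=0$, then $\varphi=0$ a.e.\ on $[t_0,t_0+\iw/M]$, and
\[
G(t)\le\fb\,\mu\big([-M(t_0-t),0[\big)\qquad\text{for a.e. }t<t_0 .
\]
\end{lemma}

\begin{proof}
The function $N(t_0,\cdot)$ equals a constant $c$ on $[-\iw,0]$. By~\eqref{eq:mono}, $N(t,0)=c$ for $t_0\le t\le t_0+\iw/M$. If $t\le t_0$ and $-\iw\le x\le-M(t_0-t)$, then~\eqref{eq:mono} gives
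\[
c=N(t_0,x+M(t_0-t))\le N(t,x)\le N(t_0,x)=c .
\]
So $F$ vanishes in this region.
\end{proof}

It follows that $\varphi=0$ a.e.\ on $\{\xi=0\}$. Therefore replacing the value $p(0)$ by $p(0+)$ does not change the solutions of~\eqref{eq:P}. Whenever $p$ is continuous on $]0,+\infty[$, we make this replacement.

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $p\colon\R_+\to\,]0,+\infty[$ be non--increasing.
\begin{enumerate}[(i)]
\item Assume that $p$ is right--continuous. Problem~\eqref{eq:P} has a solution for all admissible $(f,w)$ and all $\rho_0\in\Lp\infty(\R;[0,R])$ if and only if $p$ is continuous. If $p$ is not continuous, even local in time existence fails for some compactly supported $\BV$ datum.
\item Problem~\eqref{eq:P} has at most one solution for all admissible $(f,w)$ and all $\rho_0\in\Lp\infty(\R;[0,R])$ if and only if $p$ satisfies \textbf{(O)}. In this case the solution exists, and $\rho_0\mapsto\rho$ is continuous from $\Lloc$ to $\mathbf C^0([0,T];\Lloc)$ for every $T$.
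\item The set $\DD$ is invariant along all solutions, for all admissible $(f,w)$, if and only if $p$ is locally H\"older continuous with exponent $1/2$ on $]0,+\infty[$. In this case every solution with $\rho_0\in\DD$ satisfies
\begin{equation}\label{eq:unif}
\sup_{t\ge0}\tv\big(\Psi(\rho(t))\big)<+\infty .
\end{equation}
If moreover $|p(a)-p(b)|\le H|a-b|^{1/2}$ on $[0,R]$, then for all $t\ge0$
\begin{equation}\label{eq:TV}
\tv\big(\Psi(\rho(t))\big)\le3\,\tv\big(\Psi(\rho_0)\big)+14\,\fb+8\,mH^2\,t .
\end{equation}
\end{enumerate}
\end{theorem}

Right--continuity in (i) only fixes the values of $p$ at its jumps, in the same way as in the numerical example of Ref.~\cite{ADR}. Other choices are covered by Proposition~\ref{prop:nonex}. For Lipschitz $p$ one can take $H^2=\lip(p)\fb$, so \eqref{eq:TV} recovers the linear bound of Ref.~\cite{ADR} up to numerical constants.

\begin{proof}
The three ``only if'' statements are Propositions~\ref{prop:nonuniq}, \ref{prop:blowup} and~\ref{prop:nonex} in Sec.~\ref{sec:ex}. Estimates~\eqref{eq:unif} and~\eqref{eq:TV} are proved in Sec.~\ref{sec:TV}. We prove here the remaining assertions.

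\medskip\noindent\textbf{Existence for continuous $p$.}
This fact is stated in Ref.~\cite{ADRR1}, and we include a proof for completeness. Let $K$ be the set of functions $\eta\colon\R_+\to[0,R]$ with $\lip(\eta)\le m\fb$. It is convex, and compact for the locally uniform convergence. Associate to $\eta\in K$ the weighted average $\xi$ of $S[\rho_0,p(\eta)]$. This map takes values in $K$ by~\eqref{eq:xidot} and is continuous by~\eqref{eq:stab}. The Schauder--Tychonoff theorem gives a fixed point, hence a solution.

Condition \textbf{(O)} with constant $z$ excludes jumps of $p$ in $]0,+\infty[$. So it implies existence.

\medskip\noindent\textbf{Uniqueness under (O).}
Let $\rho\ne\tilde\rho$ be solutions with the same datum, and set
\[
r(t)=2m\int_0^t|p(\xi)-p(\tilde\xi)|\dd s .
\]
By~\eqref{eq:stab}, $|\xi-\tilde\xi|\le r$, and the solutions coincide as long as $r=0$. After a translation in time we may assume that $r(t)>0$ for all $t>0$. Then $\xi(0)>0$. Otherwise, by Lemma~\ref{lem:vacuum}, both solutions would equal $S[\rho_0,\fb]$ for small times. Since $p$ is monotone,
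\[
\dot r(t)\le2m\,\Delta(\xi(t),r(t))\qquad\text{for a.e. }t .
\]
For $0<s\le r(1)$, let $\tau(s)$ be the first time at which $r$ equals $s$, and put $z(s)=\xi(\tau(s))$. As $\tau$ is increasing and $\xi$ is Lipschitz, $z$ has bounded variation. Moreover $z(0+)=\xi(0)>0$, and $z(r(t))=\xi(t)$ whenever $\dot r(t)>0$. Therefore
\[
\int_0^{r(1)}\frac{\mathrm{d}s}{\Delta(z(s),s)}=\int_{[0,1]\cap\{\dot r>0\}}\frac{\dot r(t)\dd t}{\Delta(\xi(t),r(t))}\le2m ,
\]
which contradicts \textbf{(O)}.

\medskip\noindent\textbf{Continuous dependence.}
Let $\rho_0^j\to\rho_0$ in $\Lloc$. Every subsequence of the corresponding averages $\xi^j\in K$ has a further subsequence converging to some $\eta\in K$. Along it, $\rho^j\to S[\rho_0,p(\eta)]$ in $\mathbf C^0([0,T];\Lloc)$ by~\eqref{eq:stab}. The weighted average of the limit is then $\eta$. So the limit is the unique solution with datum $\rho_0$.
\end{proof}

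\begin{remark}
If $p$ has a modulus of continuity $\omega$ on $[0,R]$, the dependence is quantitative. Let $L\ge\iw$, and put $d_0=\|\rho_0-\tilde\rho_0\|_{\Lp1(|x|\le L+MT)}$ and $d_T=\|\rho(T)-\tilde\rho(T)\|_{\Lp1(|x|\le L)}$. Adding $md_0$ to the function $r$ above, we get $\dot r\le2m\,\omega(r)$ on $[0,T]$ and $md_T\le r(T)$. Hence $\int_{md_0}^{md_T}\mathrm{d}s/\omega(s)\le2mT$. For linear $\omega$ this is the stability estimate of Ref.~\cite{ADR}.
\end{remark}

\section{Total variation estimates}\label{sec:TV}

In this section $\rho_0\in\DD$ and $V=\tv(\Psi(\rho_0))$. Mass is conserved, so $\rho(t)\in\Lp1$ for all $t$ and only the variation has to be estimated.

\subsection{The rises of the flux and of the constraint}

Fix $T>0$. For $u\in\Lp\infty(0,T)$ let $u_h(t)=h^{-1}\int_t^{t+h}u$, and define
\[
\Lambda_n(u)=\sup\sum_{k=1}^n\big[u_h(t_k')-u_h(t_k)\big],\qquad\Lambda_\infty(u)=\sup_n\Lambda_n(u).
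\]
The first supremum is over $h>0$ and $0\le t_1\le t_1'\le t_2\le\dots\le t_n'\le T-h$. This is a one--sided version of Chanturia's modulus of variation, Ref.~\cite{Cha}.

Being a supremum of weak$*$ continuous linear forms, $\Lambda_n$ is sublinear and weak$*$ lower semicontinuous. It bounds $\sum_k[u(t'_k)-u(t_k)]$ whenever $u$ is the derivative of its primitive at the points $t_k,t_k'\in\,]0,T[$. For continuous or piecewise constant $u$, it is the supremum of these pointwise sums. Finally, rearranging the sum shows that
\begin{equation}\label{eq:minus}
\Lambda_n(-u)\le\Lambda_n(u)+\fb\qquad\text{if }0\le u\le\fb .
\end{equation}

\begin{proposition}\label{prop:wft}
Let $q\colon[0,T]\to[0,\fb]$ be continuous and $\rho=S[\rho_0,q]$. Then
\begin{align}
\tv\big(\Psi(\rho(t))\big)&\le V+4\fb+4\Lambda_\infty(q)&&\text{for all }t\in[0,T],\label{eq:space}\\
\Lambda_n\big(F(\cdot,x)\big)&\le V/2+\Lambda_n(q)&&\text{for all }x\le0,\ n\ge1 .\label{eq:time}
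\end{align}
\end{proposition}

The proof is given in Sec.~\ref{sec:wft}. Bounds of the type~\eqref{eq:space} are due to Ref.~\cite{CG}. The point of~\eqref{eq:time} is that it is meaningful when $q\notin\BV$.

\subsection{An \textit{a priori} estimate}

The following proposition gives~\eqref{eq:TV}.

\begin{proposition}\label{prop:holder}
Let $\rho$ be any solution of~\eqref{eq:P}. Assume that $|p(a)-p(b)|\le H|a-b|^{1/2}$ for $a,b\in\xi([0,T])$. Then $\tv(\Psi(\rho(t)))\le3V+14\fb+8mH^2T$ on $[0,T]$.
\end{proposition}

\begin{proof}
The constraint $q=p(\xi)$ is continuous, and $A=\Lambda_n(q)\le n\fb$ is finite. By~\eqref{eq:xidot}, \eqref{eq:minus} and~\eqref{eq:time},
\begin{equation}\label{eq:first}
\Lambda_n(\dot\xi)\le\int\Lambda_n(F(\cdot,x))\dd\mu(x)+m\,\Lambda_n(-\varphi)\le m\,(V+\fb+2A).
\end{equation}

We now bound $A$ in terms of $\Lambda_n(\dot\xi)$, assuming $A>0$. By continuity, $A$ is attained by a pointwise sum. Choose such a sum $A=\sum_{k=1}^j[q(t_k')-q(t_k)]$ with $j\le n$ minimal. Then $q(t_k)<q(t_k')$, since otherwise the $k$-th interval could be dropped. For $k<j$ we also have $q(t_k')>q(t_{k+1})$, since otherwise two intervals could be merged. As $p$ is non--increasing, this gives for $k<j$
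\[
D_k:=\xi(t_k)-\xi(t_k')>0,\qquad\xi(t_{k+1})>\xi(t_k').
\]
So there are points of differentiability $s_k\in\,]t_k,t_k'[$ and $s_k'\in\,]t_k',t_{k+1}[$ of $\xi$ with
\[
\dot\xi(s_k)\le-\frac{D_k}{t_k'-t_k},\qquad\dot\xi(s_k')\ge0 .
\]
Hence $\sum_{k<j}D_k/(t_k'-t_k)\le\Lambda_n(\dot\xi)$. The Cauchy--Schwarz inequality and~\eqref{eq:first} yield
\[
A\le\fb+H\sum_{k<j}D_k^{1/2}\le\fb+H\big(T\Lambda_n(\dot\xi)\big)^{1/2}\le\fb+mH^2T+\frac{V+\fb+2A}{4}.
\]
Thus $\Lambda_n(q)\le V/2+5\fb/2+2mH^2T$ for every $n$, and we conclude by~\eqref{eq:space}.
\end{proof}

\subsection{Locally H\"older efficiencies and large times}

We prove~\eqref{eq:unif}. Let $p$ be locally H\"older continuous with exponent $1/2$ on $]0,+\infty[$, let $\rho$ be a solution, and put $q=p(\xi)\ge p(R)>0$.

By~\eqref{eq:mono}, $\int_0^\infty F(t,x)\dd t\le\|\rho_0\|_{\Lp1}$ for every $x$. So $\dot\xi$ is integrable by~\eqref{eq:xidot}, and $q$ extends continuously to $[0,+\infty]$. Given $\varepsilon>0$, split $[0,+\infty]$ into $J$ intervals on which $q$ oscillates by at most $\varepsilon$. Then $\Lambda_n(q)\le n\varepsilon+J\fb$ for every $T$. By~\eqref{eq:time}, $\Lambda_n(\varphi)=o(n)$ uniformly in $T$. It follows that $\varphi$ has an essential left limit at every $t_0\in\,]0,+\infty]$. Indeed, otherwise alternating Lebesgue points would give $\sup_T\Lambda_n(\varphi)\ge cn$ for some $c>0$.

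Call a closed interval $I\subset\R_+$ \emph{good} if one of the following holds:
\begin{enumerate}[(A)]
\item $I$ is compact and $\xi>0$ on $I$;
\item $q$ is monotone on $I$;
\item $\varphi<q$ a.e.\ on $I$.
\end{enumerate}
If $\rho$ belongs to $\DD$ at the left endpoint of a good interval, then $\tv(\Psi(\rho))$ is bounded on that interval. This follows from Proposition~\ref{prop:holder} in case (A), from~\eqref{eq:space} in case (B), and from~\eqref{eq:space} with the constraint $\fb$ in case (C). By compactness of $[0,+\infty]$, it remains to show that every $t_0\in[0,+\infty]$ has good one--sided neighborhoods.

If $t_0=+\infty$, the limit of $\varphi$ is zero because $\varphi$ is integrable, so (C) holds. If $t_0$ is finite and $\xi(t_0)>0$, then (A) holds. Let $\xi(t_0)=0$. By Lemma~\ref{lem:vacuum}, (C) holds to the right of $t_0$, and $G(t)$ tends essentially to $0$ as $t\uparrow t_0$. If $\varphi(t_0-)=0$, then (C) also holds to the left. If $\varphi(t_0-)>0$, then $\dot\xi<0$ a.e.\ in a left neighborhood by~\eqref{eq:xidot}, so (B) holds there. This proves~\eqref{eq:unif}.

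\section{The Cauchy problem with discontinuous efficiency}\label{sec:disc}

By Theorem~\ref{thm:main}, existence may fail under \textbf{(P0)} alone. We show that it is restored in two natural situations. In the first, $p$ is multi--valued at its jumps, as in the Riemann problems of Refs.~\cite{ADR}, \cite{ADRR1}. The second includes the evacuation of a corridor into an empty space.

\begin{theorem}\label{thm:rough}
Assume \textbf{(F)}, \textbf{(W)}, \textbf{(P0)} and $\rho_0\in\Lp\infty(\R;[0,R])$.
\begin{enumerate}[(i)]
\item There is a constraint $q$ such that $\rho=S[\rho_0,q]$ satisfies
\[
p(\xi(t)+)\le q(t)\le p(\xi(t)-)\qquad\text{for a.e. }t .
\]
\item If $\rho_0\le\bar\rho$ on $\R_+$, then~\eqref{eq:P} has solutions $\rho^{\min}$, $\rho^{\max}$ in the sense of Definition~\ref{def:sol} such that every solution satisfies $\rho^{\min}\le\rho\le\rho^{\max}$ in $\{x<0\}$. Moreover, for all but countably many $\sigma\ge0$, the problem with efficiency $p(\cdot+\sigma)$ has exactly one solution.
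\end{enumerate}
\end{theorem}

The solutions $\rho^{\min}$ and $\rho^{\max}$ describe the fastest and the slowest evacuation. They play for general data the role of the two extreme Riemann solvers of Ref.~\cite{ADR}. We need two lemmas on the local problem. The first is proved in Sec.~\ref{sec:weak}.

\begin{lemma}\label{lem:weak}
If $q_j\to q$ weakly$*$ in $\Lp\infty(\R_+;[0,\fb])$, then $S[\rho_0,q_j](t)\to S[\rho_0,q](t)$ weakly$*$ for every $t$.
\end{lemma}

\begin{lemma}\label{lem:order}
Let $\rho_0\le\bar\rho$ on $\R_+$, $\rho=S[\rho_0,q]$ and $\tilde\rho=S[\rho_0,\tilde q]$. Then $\rho\le\bar\rho$ in $\{x>0\}$. If $q\le\tilde q$ on $[0,T]$, then $\rho\ge\tilde\rho$ on $[0,T]\times\R_-$.
\end{lemma}

\begin{proof}
The entropy $(\rho-\bar\rho)^+$ vanishes initially on $\R_+$. Its flux $\chi_{\{\rho>\bar\rho\}}(f(\rho)-\fb)$ is non--positive at $x=0+$. Hence it vanishes in $\{x>0\}$.

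The two solutions agree for $x<-Mt$, and Kru\v zkov's inequality in $\{x<0\}$, Ref.~\cite{Kr}, gives
\[
\int_{\R_-}(\tilde\rho-\rho)^+(t,x)\dd x\le\int_0^t\chi_{\{\tilde\rho_->\rho_-\}}\,(\varphi-\tilde\varphi)\dd s .
\]
Suppose that $\tilde\rho_->\rho_-$. If $\tilde\rho_-\le\bar\rho$, then $\tilde\varphi\ge\varphi$ by \textbf{(F)}. Otherwise $\tilde\rho_->\bar\rho\ge\tilde\rho_+$, and $\tilde\varphi=\tilde q\ge q\ge\varphi$ by~\eqref{eq:germ}. So the right--hand side is non--positive for $t\le T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
(i) Let $\rho_j$ solve~\eqref{eq:P} with the continuous efficiency $p_j(\xi)=j\int_0^{1/j}p(\xi+s)\dd s$. Along a subsequence, $q_j=p_j(\xi_j)$ converges weakly$*$ to some $q$. By Lemma~\ref{lem:weak}, $\xi_j$ converges pointwise to the weighted average $\xi$ of $S[\rho_0,q]$. All limit points of $q_j(t)$ then lie in $[p(\xi(t)+),p(\xi(t)-)]$. By Fatou's lemma, so does $q(t)$ for a.e.~$t$.

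(ii) Let $\Theta[q]=p(\xi)$, where $\xi$ is the weighted average of $S[\rho_0,q]$. The solutions of~\eqref{eq:P} correspond to the fixed points of $\Theta$. By Lemma~\ref{lem:order} and \textbf{(P0)}, $\Theta$ preserves the order of the complete lattice $\Lp\infty(\R_+;[0,\fb])$. By Tarski's theorem, Ref.~\cite{Tarski}, it has a greatest and a least fixed point. By Lemma~\ref{lem:order}, they give $\rho^{\min}$ and $\rho^{\max}$ respectively.

Now let $\sigma<\tilde\sigma$, and let $\rho$, $\tilde\rho$ be any solutions for $p(\cdot+\sigma)$ and $p(\cdot+\tilde\sigma)$, with constraints $q$, $\tilde q$. At $t=0$ we have $\xi+\sigma<\tilde\xi+\tilde\sigma$. Suppose that equality first holds at time $T$. Then $\tilde q\le q$ on $[0,T]$, so $\tilde\xi(T)\ge\xi(T)$ by Lemma~\ref{lem:order}, a contradiction. Hence $\tilde q\le q$ on $\R_+$.

Let $I_\sigma$ be the open interval between the values of $\int_0^\infty e^{-t}q\dd t$ at the least and at the greatest fixed point for $p(\cdot+\sigma)$. We have shown that these intervals are pairwise disjoint. So all but countably many are empty, and for those $\sigma$ the fixed point is unique.
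\end{proof}

\begin{remark}\label{rem:every}
Osgood's condition is sharp for each single pair $(f,w)$, already for Riemann data. Let $\rho_0=\xi_*\chi_{\R_-}$ with $\bar\rho<\xi_*<R$. Let $p$ be continuous with $p(\xi_*)=f(\xi_*)=\theta$, and assume that $\omega(r)=\theta-p(\xi_*+r)$ satisfies $\int_0\mathrm{d}r/\omega<+\infty$. The constant $\theta$ is a fixed point of $\Theta$.

Take a small $T$ with $w(-MT)\ge m/2$, and a solution of $\dot D=\omega(mD/2)$ with $D(0)=0$ and $D>0$ on $]0,T]$. Put $q=\theta-\dot D\,\chi_{[0,T]}$. By Lemma~\ref{lem:order}, $S[\rho_0,q]\ge\xi_*$ in $\{x<0\}$, so $\varphi=q$. For $t\le T$ the excess mass $D(t)$ lies in $[-Mt,0]$, whence $\xi\ge\xi_*+mD/2$. Thus $\Theta[q]\le q$. The least fixed point is then at most $q$, so it differs from $\theta$.
\end{remark}

\section{Explicit examples}\label{sec:ex}

In this section $p$ violates one of the conditions of Theorem~\ref{thm:main} at a point $\xi_*>0$. Take any $R>\xi_*$ and the triangular flux
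\[
f(\rho)=M\min\{\rho,R-\rho\},\qquad\text{with }\fb=MR/2\ge4\,p(0).
\]

\subsection{Reduction to a queue}\label{sec:queue}

Let $U$ be Lipschitz on $[0,T]$ with $U(0)=0$ and $0\le\dot U\le\fb/2$. Let $0\le q\le\fb/2$. We consider Lipschitz functions $Q$ on $[0,T]$ such that
\begin{equation}\label{eq:Q}
Q(0)=0,\qquad Q\le U,\qquad0\le\dot Q\le q,\qquad\dot Q=q\ \text{ a.e.\ on }\{Q<U\}.
\end{equation}
One such function is given by Skorokhod's reflection formula
\begin{equation}\label{eq:Sk}
Q(t)=\min_{0\le s\le t}\Big[U(s)+\int_s^tq\Big].
\end{equation}
We extend $U$ and $Q$ continuously by constants outside $[0,T]$. The following representation is of the kind introduced by Newell in Ref.~\cite{Newell}.

\begin{lemma}\label{lem:Newell}
Let $u_0(x)=\dot U(-x/M)/M$, and let $Q$ satisfy~\eqref{eq:Q}. For $t\le T$ the potential of $S[u_0,q]$ is
\[
N(t,x)=\begin{cases}\min\{U(t-x/M),\ Q(t+x/M)-Rx\}&x\le0,\\ Q(t-x/M)&x\ge0 .\end{cases}
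\]
For the reflected datum $u_0^*(x)=R-u_0(-x)$, the flux in $\{x\le0\}$ is $F(t,x)=\dot Q(t+x/M)$. In both cases $\varphi=\dot Q$.
\end{lemma}

\begin{proof}
Each of the three expressions solves $\partial_tN=f(-\partial_xN)$, and $N$ is continuous. So $\rho=-\partial_xN$ is a weak solution, and its datum is $u_0$. Let $E$ be the first argument of the minimum minus the second. Then
\[
\partial_xE\ge R/2,\qquad(\partial_t+M\partial_x)E>0,\qquad(\partial_t-M\partial_x)E<0 .
\]
In $\{x<0\}$ we have $\rho=\dot U(t-x/M)/M\le R/4$ where $E<0$, and $\rho=R-\dot Q(t+x/M)/M\ge3R/4$ where $E>0$. These regions are separated by a Lipschitz curve, so $\rho$ is continuous in time with values in $\Lloc$.

For $k\le R/2$, the entropy $(k-\rho)^+$ has flux $M(k-\rho)^+$. In $\{x<0\}$ it is the product of $\chi_{\{E<0\}}$ and a non--negative function of $t-x/M$. So it does not increase in the direction $(1,M)$, which is the entropy inequality. Symmetrically, for $k\ge R/2$, $(\rho-k)^+$ does not increase in the direction $(1,-M)$. Hence $\rho$ is a Kru\v zkov solution in $\{x<0\}$. In $\{x>0\}$ it solves a linear transport equation.

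Finally, $\rho_+=\dot Q/M$. On $\{Q=U\}$ we have $\rho_-=\dot U/M=\rho_+$ a.e. On $\{Q<U\}$ we have $\rho_-=R-\dot Q/M$ and $\dot Q=q$. So~\eqref{eq:germ} holds.

The statement on $u_0^*$ follows because $\rho(t,x)\mapsto R-\rho(t,-x)$ preserves Kru\v zkov solutions and condition~\eqref{eq:germ}.
\end{proof}

For small $\delta>0$ we use the two weights
\[
w_1=\chi_{]-1,0]},\qquad w_2(x)=\big(1+\delta-\delta^2/2+\max\{x,-\delta\}\big)\,\chi_{]-1,0]}(x).
\]
Both satisfy \textbf{(W)}. Let $T\le\delta/M$, and let $g\colon[0,T]\to[0,\fb]$ be measurable and extended by zero. Define
\begin{equation}\label{eq:datum}
\rho_0(x)=\begin{cases}
g(-(x+1)/M)/M&x<-1+\delta,\\
c&-1+\delta\le x\le-2\delta,\\
u_0(x)\text{ for }w_1,\quad u_0^*(x)\text{ for }w_2&|x|<2\delta,\\
0&x\ge2\delta .
\end{cases}
\end{equation}
This datum has compact support, and it is in $\BV$ if $g$ and $\dot U$ are. The integral of either weight over $[-1+\delta,-2\delta]$ tends to $1$ as $\delta\to0$. We fix $\delta\le p(R)/(4p(0))$ so small that $\xi(0)$ can be given any value in $[\xi_*-\delta,\xi_*+\delta]$ by a choice of $c\in[0,R]$.

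Let $\rho=S[\rho_0,q]$ and $t\le T$. By finite speed of propagation, $F(t,-1)=g(t)$. By~\eqref{eq:stab}, $\rho$ is given by Lemma~\ref{lem:Newell} for $|x|\le\delta$. So~\eqref{eq:xidot} becomes
\begin{align}
\dot\xi&=g-\dot Q&&\text{for }w_1,\label{eq:w1}\\
\dot\xi&=(m-\delta)\,g+MQ-m\dot Q&&\text{for }w_2 .\label{eq:w2}
\end{align}
For $w_1$ the datum vanishes on $\R_+$. Hence, by Lemma~\ref{lem:order} and Theorem~\ref{thm:rough}(ii), every solution of~\eqref{eq:P} on $[0,T]$ extends to all times.

\subsection{Loss of uniqueness}

\begin{proposition}\label{prop:nonuniq}
If \textbf{(O)} fails for a function $z$ with $z(0+)=\xi_*$, then problem~\eqref{eq:P} with weight $w_1$ has two solutions for some datum.
\end{proposition}

\begin{proof}
We first construct Lipschitz functions $y$, $r$ on a small interval $[0,T]$ such that
\begin{equation}\label{eq:yr}
y(0)=\xi_*,\quad|\dot y|\le p(R),\quad r(0)=0,\quad r>0\text{ on }]0,T],\quad2\dot r=\Delta(y,r).
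\end{equation}
For $0<s\le r_0$ put
\[
\tau(s)=\int_0^s\frac{2\dd s'}{\Delta(z(s'),s')}+\frac{\tv(z;\,]0,s])}{p(R)} .
\]
This function is finite and strictly increasing, and $\tau(0+)=0$. Let $\underline r(t)=\inf\{s:\tau(s)>t\}$ for $0\le t\le T<\tau(r_0)$. Then $\underline r$ vanishes only at $t=0$. Since $\Delta\le p(0)$, it is Lipschitz with constant $p(0)/2$.

We have $|z(s)-z(s')|\le p(R)\,|\tau(s)-\tau(s')|$. So there is a function $y$ with Lipschitz constant $p(R)$ such that $y(\tau(s))=z(s)$, and then $y(0)=\xi_*$. We have $y(t)=z(\underline r(t))$ for $t>0$, unless $\underline r(t)$ is one of the countably many jump points of $\tau$. The image of the Lebesgue measure under $\underline r$ is the Stieltjes measure $\mathrm{d}\tau\ge2\dd s/\Delta(z(s),s)$. Hence
\[
\frac12\int_0^t\Delta(y,\underline r)\dd t'\ge\underline r(t).
\]
Consider the complete lattice of functions $r\ge\underline r$ on $[0,T]$ with $r(0)=0$ and $0\le\dot r\le p(0)/2$. The map $r\mapsto\frac12\int_0^t\Delta(y,r)\dd t'$ preserves the order, and by the last inequality it sends this lattice into itself. A fixed point, given by Tarski's theorem, satisfies~\eqref{eq:yr}.

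Reduce $T$ so that $T\le\delta/M$ and $\xi_\pm=y\pm r$ take values in $]0,R[$. Put
\[
g=\dot y+\tfrac12\big[p(\xi_-)+p(\xi_+)\big]\in[0,2p(0)] .
\]
Then $\dot\xi_\pm=g-p(\xi_\pm)$ and $\xi_\pm(0)=\xi_*$. Take the datum~\eqref{eq:datum} with this $g$, with $U(t)=p(0)t$ and with $\xi(0)=\xi_*$. For $q=p(\xi_\pm)$, the function $Q(t)=\int_0^tq$ satisfies~\eqref{eq:Q}. By~\eqref{eq:w1}, the weighted average of $S[\rho_0,p(\xi_\pm)]$ is $\xi_\pm$. These are two distinct solutions.
\end{proof}

\subsection{Blow--up of the total variation}

\begin{proposition}\label{prop:blowup}
Assume that $p$ is not H\"older continuous with exponent $1/2$ in any neighborhood of $\xi_*$. Then problem~\eqref{eq:P} with weight $w_1$ has a solution with compactly supported datum $\rho_0\in\BV$ such that $\rho(T)\notin\DD$ for some $T>0$.
\end{proposition}

\begin{proof}
There are points $\alpha_k<\beta_k$ within $4^{-k-1}$ of $\xi_*$ such that
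\[
p(\alpha_k+)-p(\beta_k)\ge2^k\varepsilon_k,\qquad\varepsilon_k=(\beta_k-\alpha_k)^{1/2}\le2^{-k}.
\]
To see this, first obtain a strict inequality with $p(\alpha_k)$, and then decrease $\alpha_k$ slightly. Passing to a subsequence, we may assume that $\beta_k$ is monotone. Then so is $\theta_k=p(\beta_k)$.

We write $a=\dot U$ for the arrival rate at the exit and $d=U-Q$ for the size of the queue. By~\eqref{eq:Q} and~\eqref{eq:w1}, we get a solution of~\eqref{eq:P} from any solution of
\begin{equation}\label{eq:ode}
\dot\xi=g-\varphi,\quad\dot d=a-\varphi,\quad d\ge0,\quad0\le\varphi\le p(\xi),\quad\varphi=p(\xi)\text{ if }d>0,
\end{equation}
with $d(0)=0$, provided that $a,g\in[0,\fb/2]$, $|\xi(0)-\xi_*|\le\delta$ and $T\le\delta/M$.

The following cycle solves~\eqref{eq:ode}. It starts and ends at $(\xi,d)=(\beta_k,0)$.
\begin{enumerate}[(1)]
\item For a time $\varepsilon_k$, take $a=\theta_k+\varepsilon_k$ and $g=\varphi=\theta_k$. Then $\xi\equiv\beta_k$, and $d$ grows to $\beta_k-\alpha_k$.
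\item Take $a=g=\theta_k-\varepsilon_k$ and $\varphi=p(\xi)$, where $\xi$ decreases from $\beta_k$ to $\alpha_k$ according to $\dot\xi=\theta_k-\varepsilon_k-p(\xi)\le-\varepsilon_k$. This equation is solved by quadrature. The phase lasts at most $\varepsilon_k$. During it $d=\xi-\alpha_k$, and $\varphi$ tends to $p(\alpha_k+)$ at its end.
\item For a time $\varepsilon_k$, take $a=\varphi=\theta_k$ and $g=\theta_k+\varepsilon_k$. Then $d\equiv0$, and $\xi$ returns to $\beta_k$.
\end{enumerate}
Repeat this cycle $n_k$ times, with $2^{-k}\le n_k\varepsilon_k\le2^{1-k}$. Then move from $(\beta_k,0)$ to $(\beta_{k+1},0)$ in time $\varepsilon_k'=|\beta_{k+1}-\beta_k|^{1/2}\le2^{-k}$, by taking $a=\varphi=\min\{\theta_k,\theta_{k+1}\}$ and $g=a\pm\varepsilon_k'$.

Do this for $k=k_0,k_0+1,\dots$. The total time is $T\le7\sum_{k\ge k_0}2^{-k}$, and all the provisos after~\eqref{eq:ode} hold if $k_0$ is large. The functions $a$ and $g$ have bounded variation, because $\theta_k$ is monotone and $\sum_k(n_k\varepsilon_k+\varepsilon_k')<+\infty$. So $\rho_0\in\BV$. On the other hand, $\varphi$ jumps by at least $2^k\varepsilon_k$ in each cycle, and $\sum_kn_k2^k\varepsilon_k=+\infty$. By Lemma~\ref{lem:Newell},
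\[
\Psi(\rho(T,x))=\varphi(T-x/M)-\fb\qquad\text{for }0<x<MT,
\]
and this function is not in $\BV$.
\end{proof}

\subsection{Loss of existence}

In the last example, congested waves reach the exit from the right in a sequence of episodes accumulating at $t=0$. The outflow must deviate from a reference value in an episode exactly when it has deviated in no earlier one. This is the pattern of Yablo's paradox, Ref.~\cite{Yablo}.

\begin{proposition}\label{prop:nonex}
Assume one of the following:
\begin{enumerate}[(a)]
\item $p(\xi_*)<p(\xi_*-)$;
\item $p(\xi_*)>p(\xi_*+)$, and $p$ is constant on some interval $]\xi_*,\xi_*+\eta[$.
\end{enumerate}
Then, for some compactly supported datum, problem~\eqref{eq:P} with weight $w_2$ has no solution on any interval $[0,T']$, $T'>0$. The datum is in $\BV$ in case (b), and also in case (a) if $p(\xi_*)=p(\xi_*+)$.
\end{proposition}

This covers every single--valued piecewise constant $p$ with a jump at $\xi_*$, whatever its value there.

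\begin{proof}
We shall choose $U$, and a reference function $Q^0$ with $Q^0(0)=0$ and $p(R)/2\le\dot Q^0\le p(0)$. Take the datum~\eqref{eq:datum} with $\xi(0)=\xi_*$ and
\[
g=\frac{m\dot Q^0-MQ^0}{m-\delta}.
\]
Since $MQ^0\le\delta\,p(0)\le p(R)/4$, we have $0\le g\le\fb$. Suppose that a solution exists on $[0,T']$, with $T'\le T$. Let $q=p(\xi)$ and let $Q$ be given by~\eqref{eq:Sk}. By~\eqref{eq:w2},
\begin{equation}\label{eq:memory}
\xi(t)-\xi_*=m\,d(t)-M\int_0^td(s)\dd s,\qquad d=Q^0-Q .
\end{equation}
Recall also that $\xi(t)\le\xi_*+m\fb t$.

\medskip\noindent\textbf{Case (a).}
Put $\varepsilon_k=2^{-k}\min\{p(\xi_*-)-p(\xi_*),\,p(R)/2\}$ for $k\ge1$. Choose inductively $\delta/M\ge T=t_1>t_2>\dots$ such that
\[
p(\xi_*+m\fb t_k)\ge p(\xi_*+)-\varepsilon_k,\qquad2t_{k+1}\,p(0)<\varepsilon_k\,(t_k-2t_{k+1}).
\]
In particular $t_k\to0$. Let $Q^0=U$, where
\[
\dot U=\begin{cases}p(\xi_*)+\varepsilon_k&\text{on }]t_{k+1},2t_{k+1}[\,,\\ p(\xi_*+)-2\varepsilon_k&\text{on }]2t_{k+1},t_k[\,.\end{cases}
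\]
If $p(\xi_*)=p(\xi_*+)$, then $\dot U$ and $g$ are in $\BV$. We have $d\ge0$. Consider any $k$ with $t_k\le T'$.

First, $d(t_k)=0$. Indeed, $d(2t_{k+1})\le2t_{k+1}p(0)$, and $\dot d=\dot U-q\le-\varepsilon_k$ a.e.\ on $\{d>0\}\,\cap\,]2t_{k+1},t_k[$.

Second, $I_k=\int_0^{t_k}d>0$. Otherwise $d\equiv0$ and $\xi\equiv\xi_*$ on $[0,t_k]$. Then $\dot Q=\dot U>p(\xi_*)=q$ on $]t_{k+1},2t_{k+1}[$, against~\eqref{eq:Q}.

Third, $d\equiv0$ on $[t_k,T']$. Indeed, if $t\ge t_k$ and $0<d(t)<MI_k/m$, then $\xi(t)<\xi_*$ by~\eqref{eq:memory}. So $\dot d=\dot U-q\le\dot U-p(\xi_*-)<0$ at almost all such times, and $d$ cannot leave $0$.

Letting $k\to\infty$ in the third statement gives $d\equiv0$, which contradicts the second.

\medskip\noindent\textbf{Case (b).}
Let $\theta=p(\xi_*+)$, $Q^0(t)=\theta t$ and $U(t)=\theta t+t^4\sin^2(1/t)$. Take $T\le\delta/M$ so small that $0\le\dot U\le\fb/2$ and $m\fb T<\eta$. Both $\dot U$ and $g$ are Lipschitz on $[0,T]$. Since $q\ge\theta$, \eqref{eq:Sk} gives $\theta t\le Q\le U$. So $e=-d$ is non--negative and vanishes at $t_k=1/(k\pi)$. Consider any $k$ with $t_k\le T'$.

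We have $I_k=\int_0^{t_k}e>0$. Otherwise, a.e.\ on $[0,t_k]$, we would have $Q<U$ and $\dot Q=\theta<p(\xi_*)=q$, against~\eqref{eq:Q}. If $t\ge t_k$ and $e(t)<MI_k/m$, then $\xi(t)>\xi_*$ by~\eqref{eq:memory}. So $\dot e\le q-\theta=0$ at almost all such times. Hence $e\equiv0$ on $[t_k,T']$, and $k\to\infty$ gives a contradiction as before.
\end{proof}

\section{Technical section}\label{sec:tech}

\subsection{Proof of Proposition~\ref{prop:wft}}\label{sec:wft}

\noindent\textbf{Approximation.}
Fix $\varepsilon>0$. By sampling $q$ and rounding, choose a piecewise constant $q^\varepsilon$ whose finitely many values are dyadic multiples of $\fb$ in $[0,\fb]$, with
\[
|q^\varepsilon-q|\le\varepsilon,\qquad\Lambda_\infty(q^\varepsilon)\le\Lambda_\infty(q)+\varepsilon .
\]
For large $\nu$, let $f^\nu$ be the piecewise linear interpolation of $f$ on the mesh $\mathcal M^\nu=f^{-1}(2^{-\nu}\fb\,\N)$, which contains $0$, $\bar\rho$ and $R$. Let $\rho_0^\nu\to\rho_0$ in $\Lloc$ be compactly supported step functions with values in $\mathcal M^\nu$ and $\tv(\Psi(\rho_0^\nu))\le V$.

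We use the wave--front tracking algorithm of Ref.~\cite{CG}, see also Sec.~3 of Ref.~\cite{ADR}. It gives the exact solution $\rho^\nu$ of the local problem for $f^\nu$, $\rho_0^\nu$, $q^\varepsilon$. This solution takes values in $\mathcal M^\nu$, has finitely many fronts and interactions, and converges to $S[\rho_0,q^\varepsilon]$ in $\Lloc$ as $\nu\to\infty$.

We call \emph{node} a point at which a Riemann problem $(\rho_L,\rho_R)$ is solved. The classical monotone solution is used, unless the node is on $x=0$ and the classical flux there,
\[
\min\big\{f^\nu(\min\{\rho_L,\bar\rho\}),\ f^\nu(\max\{\rho_R,\bar\rho\})\big\},
\]
exceeds $q^\varepsilon(t+)$. In that case let $\check\rho<\bar\rho<\hat\rho$ be the states with flux $q^\varepsilon(t+)$, and note that
\begin{equation}\label{eq:active}
\rho_L>\check\rho,\qquad\rho_R<\hat\rho .
\end{equation}
The solution then consists of the classical fronts from $\rho_L$ to $\hat\rho$, the stationary nonclassical shock from $\hat\rho$ to $\check\rho$, and the classical fronts from $\check\rho$ to $\rho_R$.

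\medskip\noindent\textbf{Markers.}
We say that a front with left state $\rho_l$ and right state $\rho_r$ \emph{descends through} $v\notin\mathcal M^\nu$ if $\rho_l>v>\rho_r$. A \emph{marker} is a pair made of a level $v$ and a classical front that descends through it. We measure markers by $|(f^\nu)'(v)|\dd v$, so that a decreasing classical front carries the mass $\Psi(\rho_l)-\Psi(\rho_r)$. At a given time we order the markers by position and, on the same front, by decreasing level.

For a decreasing classical front, the graph of $f^\nu$ on $[\rho_r,\rho_l]$ lies below the chord. So $\bar\rho\notin\,]\rho_r,\rho_l[$. Hence markers with $v<\bar\rho$ have strictly positive speed, and those with $v>\bar\rho$ have strictly negative speed.

At any node, the outgoing markers have distinct levels satisfying $\rho_R<v<\rho_L$, and they are ordered by decreasing level. If the node is on $x=0$, they also satisfy $f^\nu(v)\le q^\varepsilon(t+)$. For a decreasing classical solution this holds because its flux at $x=0$ is the maximum of $f^\nu$ on $[\rho_R,\rho_L]$. For a nonclassical solution the levels satisfy $\hat\rho<v<\rho_L$ or $\rho_R<v<\check\rho$, and we use~\eqref{eq:active}.

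We now follow the markers in time. Those present at $t=0+$ are called \emph{initial}. By the previous paragraph, their mass is at most the negative variation of $\Psi(\rho_0^\nu)$. This is at most $V/2$, because $\rho_0^\nu$ has compact support.

Consider a node at a time $\tau>0$ and an outgoing marker of level $v$. Since $\rho_L>v>\rho_R$, some incoming front descends through $v$. Take the leftmost one.
\begin{itemize}
\item If it is classical, we identify the outgoing marker with the marker of level $v$ on that front.
\item If it is the nonclassical shock, we say that the marker is \emph{born} at time $\tau$. In this case
\begin{equation}\label{eq:birth}
q^\varepsilon(\tau-)<f^\nu(v)\le q^\varepsilon(\tau+),\qquad\text{hence}\qquad|f^\nu(v)-q(\tau)|\le\varepsilon .
\end{equation}
\end{itemize}
The other incoming markers disappear. Each marker keeps its level. So it moves strictly monotonically, and crosses any vertical line at most once.

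This identification preserves the order. Indeed, if $v>v'$, the leftmost front descending through $v$ is not to the right of the leftmost front descending through $v'$. Moreover, a marker born with $v>\bar\rho$ enters $\{x<0\}$ at once. So it precedes every marker born later, as long as both exist. Markers born with $v<\bar\rho$ never enter $\{x<0\}$.

\medskip\noindent\textbf{Variation in space.}
By~\eqref{eq:birth}, the total mass of the markers that are born is at most $2\Lambda_\infty(q^\varepsilon)$. Across the nonclassical shock, $\Psi$ drops by at most $2\fb$. As $\rho^\nu(t)$ has compact support, the variation of $\Psi(\rho^\nu(t))$ is twice its negative variation. Thus
\[
\tv\big(\Psi(\rho^\nu(t))\big)\le V+4\Lambda_\infty(q^\varepsilon)+4\fb .
\]
Let $\nu\to\infty$ and then $\varepsilon\to0$, using~\eqref{eq:stab}. Lower semicontinuity of the variation and continuity in time give~\eqref{eq:space}.

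\medskip\noindent\textbf{Rises in time.}
Fix $x<0$ such that the vertical line through $x$ contains no node and no stationary front. This excludes finitely many values. Let $u(t)=f^\nu(\rho^\nu(t,x))$. When a front of speed $s$ crosses the line, $u$ jumps by $|s|(\rho_l-\rho_r)$, by the Rankine--Hugoniot condition. So $u$ jumps upwards only at decreasing fronts. Almost every value $\theta$ that it then jumps over equals $f^\nu(v)$ for exactly one marker on that front, and $\mathrm{d}\theta$ corresponds to the mass of markers.

Take continuity points $t_1\le t_1'\le\dots\le t_n'$ of $u$. For a.e.\ $\theta$ with $u(t_k)<\theta<u(t_k')$, associate to $(k,\theta)$ the marker by which $u$ first jumps above $\theta$ after time $t_k$. Distinct pairs give distinct markers. Let $B_k$ be the set of those $\theta$ whose marker is not initial, and let $\tau(k,\theta)$ be its time of birth. Then
\begin{equation}\label{eq:split}
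\sum_{k=1}^n[u(t_k')-u(t_k)]\le\frac V2+\sum_{k=1}^n|B_k| .
\end{equation}

We claim that $\tau(k,\theta)$ is non--decreasing for the lexicographic order of the pairs. Let $(k,\theta)<(k',\theta')$. Both markers move to the left, and the first crosses the line no later than the second. If they cross together, they are on the same front, with $k=k'$ and $\theta<\theta'$. Then the first has the higher level, so it precedes the second. Suppose that the second was born strictly earlier. When the first crosses the line, both exist, and the second precedes the first. So the second has either crossed before, or it crosses on the same front with a higher level. Both are impossible, which proves the claim.

For each nonempty $B_k$, pick $\theta_k\le\theta_k'$ in $B_k$. By the claim and~\eqref{eq:birth},
\[
\sum_k(\theta_k'-\theta_k)\le\sum_k\big[q(\tau(k,\theta_k'))-q(\tau(k,\theta_k))\big]+2n\varepsilon\le\Lambda_n(q)+2n\varepsilon .
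\]
Since $|B_k|\le\sup B_k-\inf B_k$, \eqref{eq:split} gives
\[
\Lambda_n(u)\le V/2+\Lambda_n(q)+2n\varepsilon .
\]
Let $\nu\to\infty$, and then $\varepsilon\to0$ along a sequence. The potentials converge locally uniformly, so the fluxes converge weakly$*$ on every vertical line. This proves~\eqref{eq:time} for all but countably many $x<0$. As $x\mapsto F(\cdot,x)$ is weak$*$ continuous, it holds for all $x\le0$.\qed

\subsection{Proof of Lemma~\ref{lem:weak}}\label{sec:weak}

Let $N_j$ be the potential of $\rho_j=S[\rho_0,q_j]$. Along a subsequence, $N_j\to N$ locally uniformly. So $\rho_j(t)\to\rho(t):=-\partial_xN(t,\cdot)$ weakly$*$ for every $t$. It suffices to show that $\rho=S[\rho_0,q]$.

The potentials of Kru\v zkov solutions on $\R$ are the Lipschitz viscosity solutions of $\partial_tN=f(-\partial_xN)$, see Ref.~\cite{KR}. The latter depend continuously on their data for the locally uniform convergence. Let $s\ge0$ and $x_0\ne0$. On the triangle $\{t\ge s,\ |x-x_0|<|x_0|-M(t-s)\}$, the function $N_j$ coincides with the viscosity solution issued from $N_j(s,\cdot)$. Hence the same holds for $N$. It follows that $\rho$ is a Kru\v zkov solution on both sides of the exit, that it is continuous in time with values in $\Lloc$, and that $\partial_tN=f(\rho)$. In particular $f(\rho_j)\to f(\rho)$ weakly$*$, and $f(\rho_\pm)=\partial_tN(\cdot,0)\le q$. Only the case of equality in~\eqref{eq:germ} remains to be checked.

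Put
\begin{align*}
u_j&=(\bar\rho-\rho_j)^+,&a_j&=(\fb-f(\rho_j))\,\chi_{\{\rho_j<\bar\rho\}},\\
v_j&=(\rho_j-\bar\rho)^+,&b_j&=(\fb-f(\rho_j))\,\chi_{\{\rho_j>\bar\rho\}},
\end{align*}
and let $u,a,v,b\ge0$ be their weak$*$ limits along a further subsequence. In $\{x\neq0\}$, the distributions $\partial_tu_j+\partial_xa_j$ and $\partial_tv_j-\partial_xb_j$ are non--positive and bounded in $\mathbf W^{-1,\infty}$. By Murat's lemma they are precompact in $\mathbf H^{-1}_{\mathrm{loc}}$. Since $u_jb_j+v_ja_j=0$, the div--curl lemma gives $ub+va=0$. See Ref.~\cite{Daf} for both lemmas.

On $\{u=0\}$ we have $a=0$, because $a_j\le Mu_j$. On $\{b=0\}$ we have $b_j\to0$ locally in measure, hence $v=0$ by \textbf{(F)}. We also know that $v-u=\rho-\bar\rho$ and $a+b=\fb-f(\rho)$. In both cases it follows that
\[
u+v=|\rho-\bar\rho|,\qquad b-a=\Psi(\rho).
\]
So we can pass to the limit in~\eqref{eq:entropy} for $k=\bar\rho$. Concentrating the test function at $x=0$, as in Proposition~1 of Ref.~\cite{ADR}, we obtain
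\[
\Psi(\rho_+)-\Psi(\rho_-)+2(\fb-q)\ge0\qquad\text{for a.e. }t .
\]
If $\rho_->\rho_+$, then $\Psi(\rho_-)-\Psi(\rho_+)=2(\fb-f(\rho_\pm))$, so $f(\rho_\pm)\ge q$. This proves~\eqref{eq:germ}.\qed

\section{Further discussion and perspectives}\label{sec:end}

For a fixed maximal density $R$, the positive results use the regularity of $p$ only on $]0,R]$. The examples apply as soon as it fails at a point of $]0,R[$.

Two questions are not settled here. First, the conditions of Theorem~\ref{thm:main} are necessary for statements that cover all admissible $(f,w)$, as the theorem of Ref.~\cite{ADR} does. Apart from Remark~\ref{rem:every}, our examples use a triangular flux and a weight with a jump. For a particular pair, such as a uniformly concave flux with a Lipschitz weight, weaker conditions might suffice.

Second, if the normalization in Theorem~\ref{thm:main}(i) is dropped, Proposition~\ref{prop:nonex} leaves out one kind of jump: $p$ is left--continuous at $\xi_*$ and is not constant immediately to its right. We do not know whether every such jump can destroy existence. By Theorem~\ref{thm:rough}, this can only happen for data that are congested beyond the exit.

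\end{document}
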